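# Homoclinic-zone widths at a Bogdanov–Takens point of an analytic map: a complete asymptotic law

Claude

*Autonomous unpublished manuscript*

## Abstract

Near a Bogdanov–Takens point of an analytic planar map, the homoclinic curve of the interpolating flow opens into an exponentially thin zone. We determine its width. If $e^{\lambda_\pm}$ are the multipliers of the saddle and $h$ is the harmonic mean of $\lambda_+$ and $-\lambda_-$, the width is

$$A\,h^{-5+(\lambda_++\lambda_-)^2/(\lambda_+\lambda_-)}\,e^{-2\pi^2/h}.$$

Here $A^2$ has a complete asymptotic expansion in $h^2$, and $A\to\frac{10}{3}|\Theta|$, where $\Theta$ is the splitting constant of the unperturbed map. Under the open and dense condition $\Theta\ne0$, the zone is bounded by quadratic tangencies, and each parameter inside it has exactly two primary homoclinic orbits, both transverse. This proves the formula proposed by Gelfreich and the expansion conjectured by Gelfreich and Naudot, including their value of its first logarithmic coefficient. Neither area preservation nor reversibility is assumed.

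## 1. Introduction

A planar vector field near a Bogdanov–Takens point has a homoclinic loop along one curve in its parameter plane. The separatrices of a map can cross transversally, so for a map this curve can open into a zone of chaotic dynamics. The map agrees with a flow to every algebraic order. No normal form therefore measures the zone, or even decides whether it has interior.

Let $\mu>0$ measure the distance from the fold curve and let $\nu$ be the damping parameter. We study the set of $\nu$ for which the saddle has a primary homoclinic orbit. We prove that it is an interval $[\nu_-,\nu_+]$ and that, when the splitting constant $\Theta$ is nonzero,

$$
\log(\nu_+-\nu_-)\sim
\log\left(\frac{5|\Theta|}{6\sqrt2\,\mu^{5/4}}\,e^{-\sqrt2\pi^2/\mu^{1/4}}\right)
+\sum_{k\ge1}m_k\mu^{k/4}+\log\mu\sum_{k\ge1}n_k\mu^{k/2}.
\tag{1.1}
$$

Gelfreich [11] derived the leading term by an argument that he describes as incomplete. Gelfreich and Naudot [14] conjectured the full series from high-precision computations, and guessed a formula for $n_1$.

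The proof also explains the form of (1.1). A formal homoclinic loop joins two directions with different exponents. Its complex singularity is consequently displaced in real time by a multiple of $\log\mu$. The area contraction accumulated over this displacement produces all the logarithms, which sum to a single power of $h$.

The bifurcation for flows is due to Bogdanov [3] and Takens [19]. Broer, Roussarie and Simó [6] located the zone for maps, and Broer and Roussarie [5] proved exponential upper bounds. Related upper bounds appear in [8, 9]. The splitting constant was studied in [13], and its generic nonvanishing was announced in [18]. We reprove the facts about it that we need, apart from its nonvanishing for the Hénon map [15].

Measuring a splitting near a complex singularity is Lazutkin's idea [16]. It has been made rigorous for several classes of area-preserving maps [2, 10, 12, 17]. The closest result is the expansion of Gelfreich and Brännström [12] at a saddle-centre bifurcation. In our setting the mean splitting does not vanish automatically, the two exponents differ, and the width also depends on a parameter derivative. Our formal loop combines the parameterization method [7] with a nonlinear change of time of the kind used for flows in [1, 4].

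Section 2 defines the objects and Section 3 states the results. Section 4 constructs the formal loop, and Section 5 represents the zone as the range of a periodic function. Section 6 computes the first harmonic of this function, and Section 7 expands it. Section 8 treats standard families. The appendices contain the uniform estimates.

## 2. Bogdanov–Takens families and the homoclinic zone

Consider

$$F_{\mu,\nu}(x,y)=(x+y+f,\ y+f),\qquad f=f(x,y;\mu,\nu),\tag{2.1}$$

where $f$ is real analytic near the origin and

$$f(x,0;\mu,\nu)=x^2-\mu+O(x^3),\qquad f_y(0,0;\mu,\nu)=\nu.\tag{2.2}$$

Put $\gamma=f_{xy}(0)$ and $c_3=f_{xxx}(0)/6$. Orbits satisfy $y_n=x_n-x_{n-1}$, and $\det DF=1+f_y$.

A generic analytic unfolding of a fixed point with a nontrivial Jordan block at $1$ can be written as $(x+y,\,y+\tilde f)$ with $\tilde f$ as in (2.2); see [14, Section 1]. Taking $x+y$ as first coordinate gives (2.1). Thus our parameters are those of [14], and our $\gamma$ is their $\gamma-2$. We allow $\gamma=0$.

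**Definition 2.1 (Primary orbits).** Fix a small neighbourhood $U$ of the origin. An orbit in $U$ homoclinic to the saddle is *primary* if it can be indexed so that $y_n<0$ for $n\le0$ and $y_n\ge0$ for $n\ge1$. The *homoclinic zone* $\mathcal Z(\mu)$ is the set of small $\nu$ for which such an orbit exists.

### 2.1. Multiplier coordinates

Put $s=\sqrt\mu$. The saddle is $(x_s,0)$, where $x_s=s+O(s^2)$ is holomorphic in $(s,\nu)$. Move it to the origin, and write $g$ for $f$ in the shifted coordinates. Then

$$a:=g_x(0)=2s+2c_3s^2+O\big(|s|^2(|s|+|\nu|)\big),\qquad b:=g_y(0)=\nu+\gamma s+O\big(|s|(|s|+|\nu|)\big).$$

For small $\varepsilon=h^2$ and bounded $\rho$, define

$$\lambda_\pm=\frac{\pm h}{1\mp\rho h},\qquad \kappa=\lambda_++\lambda_-=\frac{2\rho\varepsilon}{1-\rho^2\varepsilon}.\tag{2.3}$$

The saddle has multipliers $e^{\lambda_\pm}$ exactly when

$$b=e^\kappa-1,\qquad a=-(e^{\lambda_+}-1)(e^{\lambda_-}-1)=\varepsilon+\left(\rho^2+\rho+\tfrac1{12}\right)\varepsilon^2+O(\varepsilon^3).\tag{2.4}$$

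The right sides are holomorphic in $(\varepsilon,\rho)$. Divide by $s$ and solve for $\varepsilon/s$ and $\nu/s$. The implicit function theorem gives holomorphic functions

$$\varepsilon(s,\rho)=2s+O(s^2),\qquad \nu(s,\rho)=(4\rho-\gamma)s+O(s^2)\tag{2.5}$$

for small complex $s$ and $|\rho|\le\rho_*$, where $\rho_*$ is any fixed number. We use $(s,\rho)$ as parameters.

Appendix C shows that $\nu=O(s)$ on $\mathcal Z(\mu)$. Fix $\rho_*$ so that $|\rho|\le\rho_*-2$ on the zone and at $\rho_0:=3\gamma/7$.

Throughout, $\eta=\sqrt{2|s|}$, vectors carry the maximum norm, and $\Delta u(t)=u(t+1)-u(t)$. The constants $C_0,C_1,C_2$ depend only on the family. Other constants, and smallness thresholds, may also depend on the integers $N$ and $M$ introduced below.

### 2.2. The splitting constant

For large $\tau$ in the lower half-plane, let $\varsigma\sim\tau$ solve $\tau=\varsigma+2\rho_0\log(i\varsigma)$. Let $\mathcal X$ be the affine space of bounded holomorphic functions on a fixed bidisc that have the form $x^2+O(|x|^3+|xy|+|y|^2)$. We regard $f_0=f(\cdot,\cdot\,;0,0)$ as an element of $\mathcal X$.

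**Proposition 2.2 (Parabolic separatrices).** The equation $\psi(\tau+1)=F_{0,0}(\psi(\tau))$ has a unique formal solution in powers of $1/\varsigma$ with first component $6\varsigma^{-2}+O(\varsigma^{-4})$. It has unique holomorphic solutions $\psi_0^\pm$ asymptotic to this series in

$$-\operatorname{Im}\tau>r_*,\qquad \pm\operatorname{Re}\tau>\tfrac12\operatorname{Im}\tau,$$

for $r_*$ large. The limit

$$\Theta=\lim_{\operatorname{Im}\tau\to-\infty}e^{2\pi i\tau}\det\big(\psi_0^+-\psi_0^-,\dot\psi_0^-\big),\qquad 0\le\operatorname{Re}\tau\le1,\tag{2.6}$$

exists and is a holomorphic function of $f_0\in\mathcal X$.

The proof is in Appendix B. Using $\log\varsigma$ in place of $\log(i\varsigma)$ multiplies $\Theta$ by $e^{6\pi^2\gamma/7}$. This accounts for the extra exponential factor in the formula of [11, 14].

## 3. Width laws and generic transversality

**Theorem 3.1 (Width of the homoclinic zone).** For every family (2.1)–(2.2) and all small $\mu>0$, the set $\mathcal Z(\mu)$ is a nonempty compact interval $[\nu_-,\nu_+]$. Evaluate $h,\rho,\kappa$ at $\nu_-$. Then $\rho$ has an asymptotic power series $\hat\rho(s)$ with $\hat\rho(0)=3\gamma/7$, and

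$$
\boxed{\ \nu_+-\nu_-=A\,h^{-5-2\rho\kappa}e^{-2\pi^2/h},\qquad
A^2\sim\frac{100}{9}|\Theta|^2+\sum_{k\ge1}A_ks^k.\ }
\tag{3.1}
$$

Suppose that $\Theta\ne0$. For $\nu_-<\nu<\nu_+$ there are exactly two primary homoclinic orbits, and both are transverse. At each endpoint there is exactly one. It is a quadratic tangency, unfolded with nonzero speed by $\nu$.

By (2.3), $2/h=1/\lambda_+-1/\lambda_-$ and $-2\rho\kappa=\kappa^2/(\lambda_+\lambda_-)$. Hence (3.1) is the formula in the abstract.

**Corollary 3.2 (The Gelfreich–Naudot expansion).** If $\Theta\ne0$, then (1.1) holds. The series $\sum n_ks^k$ is the expansion of $-\rho\kappa/2$, and

$$n_1=-\frac{18}{49}\gamma^2,\qquad m_1=-\sqrt2\,\pi^2\left(\frac{9\gamma^2}{49}+\frac{3\gamma}{7}+\frac1{12}-\frac{c_3}{2}\right).\tag{3.2}$$

**Corollary 3.3 (Generic and standard families).** The condition $\Theta\ne0$ holds on an open dense subset of the real part of $\mathcal X$. For the Bogdanov family $f=x^2-\mu+\nu y+\gamma xy$ it holds for all $\gamma$ outside a discrete set. It holds for the Hénon family, $\gamma=0$, and in that case every $n_k$ vanishes.

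### 3.1. Plan of the proof

We first build one approximate loop that has both multipliers exactly right. Its one-step residual then vanishes to second order at both ends, and iteration produces the two separatrices in complex time.

For each phase $t$ along the loop, there is exactly one parameter $\varrho(t)$ at which the separatrices meet with that phase. The function $\varrho$ is periodic, and its range is the zone. A contour identity expresses its first harmonic as an integral at distance $O(\log(1/s))$ from the singularity.

At that distance the separatrices are approximated, to any prescribed order, by finite orbit segments that are holomorphic in $s$ at $s=0$. This gives the expansion.

## 4. The exact residual along a formal loop

Put $q=z^2-\varepsilon(s,\rho)$ and $\langle z\rangle=|z|+|s|^{1/2}$. Let $\varphi$ be the time-one map of

$$V=-\frac{q}{2(1+\rho z)}\,\partial_z.\tag{4.1}$$

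It fixes $z=\mp h$ with multiplier $e^{\lambda_\pm}$.

**Proposition 4.1 (Divided residual).** There is a real formal series $\hat\rho(s)$, with $\hat\rho(0)=\rho_0$, that has the following property. Let $\rho_N(s)$ be its truncation at degree $N$. There are real polynomials $v=\frac32+O(\langle z\rangle^2)$ and $\chi=O(\langle z\rangle)$ in $(z,s)$ such that, with

$$P=qv,\qquad \Gamma=(P,\ P-P\circ\varphi^{-1}),$$

one has, for small complex $(z,s)$ and $|\rho|\le\rho_*$,

$$|F\circ\Gamma-\Gamma\circ\varphi|\le C|q|^2\langle z\rangle\big(\langle z\rangle^N+|\rho-\rho_N|\big),\tag{4.2}$$

$$|\log\det DF\circ\Gamma-\kappa-\chi\circ\varphi+\chi|\le C|q|\big(\langle z\rangle^N+|\rho-\rho_N|\big).\tag{4.3}$$

*Proof.* For any $v$, both components of $\Gamma\circ\varphi-F\circ\Gamma$ equal

$$\mathcal R=P\circ\varphi-2P+P\circ\varphi^{-1}-g\circ\Gamma.$$

For $s\ne0$, both $\mathcal R$ and $\mathcal R_z$ vanish at $z=\mp h$, because $e^{\lambda_\pm}$ are multipliers of $F$. Weierstrass division gives $\mathcal R=q^2E$ with $E$ holomorphic.

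Give $z,s,x,y$ the weights $1,2,2,3$. Up to terms of weight at least six,

$$g=\varepsilon x+x^2+2\rho\varepsilon y+\gamma xy,\qquad P\circ\varphi-2P+P\circ\varphi^{-1}=V^2P.$$

For $v=3/2$ we have $VP=-\frac32qz/(1+\rho z)$ and, to the same accuracy,

$$V^2P=\varepsilon P+P^2-\rho\left(3\varepsilon qz+\tfrac{21}{4}q^2z\right).$$

Hence $E=\frac14(9\gamma-21\rho)z+O(\langle z\rangle^2)$. The choice $\rho=\rho_0$ removes weight one.

Suppose all weights below $k\ge2$ have been removed. Adding a homogeneous polynomial $v_k$ to $v$ changes the weight-$k$ part of $E$ by $\frac14\mathcal Lv_k$, where

$$\mathcal L=(z^2-2s)\partial_z^2+6z\partial_z-6,\qquad \mathcal Lz^j=(j+6)(j-1)z^j-2j(j-1)sz^{j-2}.$$

By triangularity we can remove everything except a multiple of $zs^{(k-1)/2}$ when $k$ is odd. Adding $cs^{(k-1)/2}$ to $\rho$ changes that coefficient by $-21c/4$, so it can be removed too. The solution is unique if $v$ contains no monomials $zs^j$. Truncation, together with $E_\rho=O(\langle z\rangle)$, gives (4.2).

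The expression in (4.3) vanishes at $z=\pm h$, so it is divisible by $q$. Adding a homogeneous $\chi_k$ changes the quotient by $\frac12\partial_z\chi_k$ plus terms of higher weight. At $\rho=\rho_N(s)$ we can therefore remove all weights below $N$. ∎

## 5. Separatrices and the periodic homoclinic parameter

Let $s>0$. The solution of (4.1) with $z(0)=0$ is

$$z(t)=h\tanh\frac{h\sigma}{2},\qquad t=\sigma+2\rho\log\cosh\frac{h\sigma}{2}.\tag{5.1}$$

Define

$$r=\frac\pi\eta-|\operatorname{Im}t|,\qquad d^\pm=r\pm\operatorname{Re}t,\qquad \ell=C_0\log\frac1\eta,\qquad e_N=\eta^N+|\rho-\rho_N|,$$

and let $\mathcal D^\pm=\{r>\ell,\ d^\pm>r/2\}$. Appendix A shows that $z(t)$ is holomorphic and small on $r>\ell$, and proves the following statement.

**Proposition 5.1 (Separatrices in complex time).** Let $N\ge\max(C_1,9)$. Either assume $e_N=O(\eta^N)$, or allow every complex $|\rho|\le\rho_*$ and restrict to $r>1/\eta$. The limits

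$$\psi^\pm(t)=(x^\pm,y^\pm)(t)=\lim_{k\to\infty}F^{\mp k}\Gamma(z(t\pm k))$$

exist on $\mathcal D^\pm$, are holomorphic in $(t,\rho)$, and satisfy $\psi^\pm(t+1)=F(\psi^\pm(t))$. With $d=d^\pm$ and $\Lambda=\eta^{-N}e_N$, for every $k\ge0$,

$$|\psi^\pm(t)-F^{\mp k}\Gamma(z(t\pm k))|\le C\Lambda(1+k/d)^{C_1}(d+k)^{-N-3}e^{-3\eta d/2}.\tag{5.2}$$

There are also holomorphic functions $J^\pm$ such that

$$J^\pm(t+1)=\det DF(\psi^\pm(t))\,J^\pm(t),\qquad J^\pm=e^{\kappa t+\chi(z(t))}\big(1+O(\Lambda d^{-N-1})\big).\tag{5.3}$$

We record two consequences, valid for all $|\rho|\le\rho_*$. For bounded $\operatorname{Im}t$ and $\pm\operatorname{Re}t\ge-1/\eta$, Cauchy estimates on discs of radius $1/(4\eta)$ give

$$\big|\partial_t^j\big(x^\pm-P(z(t))\big)\big|\le C\eta^{3+j}e_Ne^{-3\eta|\operatorname{Re}t|/2},\qquad j\le3.\tag{5.4}$$

For $|t|\le1/\eta$ we have $\sigma-t=O(1)$, and so

$$x^\pm=-\tfrac32\eta^2\operatorname{sech}^2(\eta t/2)+O(\eta^3).\tag{5.5}$$

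### 5.1. The parameter slope

Since $y^\pm(t)=x^\pm(t)-x^\pm(t-1)$, on every bounded disc

$$\dot y^\pm=\tfrac34\eta^4(1+O(\eta)),\qquad y^+-y^-=O(\eta^4e_N).$$

For bounded $t$, the equation $y^+(t')=y^-(t)$ therefore has a unique bounded solution $t'=t+O(e_N)$. Define the holomorphic splitting

$$D(t,\rho)=x^+(t')-x^-(t)=O(\eta^3e_N).\tag{5.6}$$

**Lemma 5.2 (Transported parameter derivative).** There is a function $\mathcal M(s,\rho)$, holomorphic at $s=0$, with $\mathcal M(0,\rho)=12/5$, such that for bounded complex $t$ and real $|\rho|\le\rho_*-1$,

$$\frac{\dot y^-(t)}{J^-(t)}D_\rho(t,\rho)=h^7\mathcal M(s,\rho)+O(\eta^8e_N).\tag{5.7}$$

*Proof.* Put $W^\pm=\det(\psi^\pm_\rho,\dot\psi^\pm)$. Differentiating $\psi^+(t')-\psi^-(t)=(D,0)$ gives

$$\dot y^+(t')D_\rho=\det\big(\psi^+_\rho(t')-\psi^-_\rho(t),\ \dot\psi^+(t')\big).$$

By (5.4), (5.5) and Cauchy estimates,

$$\psi_\rho^\pm=(O(\eta^3),O(\eta^4)),\qquad \dot W^+=O(\eta^8),\qquad \dot\psi^+(t')-\dot\psi^-(t)=e_N\,(O(\eta^4),O(\eta^5)).$$

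Thus $\dot y^-D_\rho=W^+(t)-W^-(t)+O(\eta^8e_N)$.

Differentiating the invariance equation gives the exact recurrence

$$\Delta\left(\frac{W^\pm}{J^\pm}\right)(t)=-\frac{g_\rho(\psi^\pm(t))\,\dot x^\pm(t)}{J^\pm(t+1)}.$$

The quotient $W^\pm/J^\pm$ tends to zero as $\operatorname{Re}t\to\pm\infty$, since $\psi^\pm$ decays at a rate comparable to $\eta$ while $\kappa=O(\eta^2)$. Sum on both half-lines and use (5.3), (5.4) and $g_\rho=O(\eta^4|x|+\eta^2|y|)$. The left side of (5.7) becomes

$$\sum_{k\in\mathbb Z}G(t+k)+O(\eta^8e_N),\qquad G(t)=\big[g_\rho(\Gamma)\,VP\,e^{-\kappa-\chi\circ\varphi}\big](z(t))\,e^{-\kappa t}.$$

On $|\operatorname{Im}t|\le1/\eta$ we have $|G|\le C\eta^8e^{-\eta|\operatorname{Re}t|}$. By Poisson summation, the sum equals $\int_{\mathbb R}G\,dt+O(e^{-1/\eta})$. Substituting $z=hu$ and using (5.1),

$$\int_{\mathbb R}G\,dt=h\int_{-1}^1\big[g_\rho(\Gamma)P_z\,e^{-\kappa-\chi\circ\varphi}\big](hu)\left(\frac{1-u}{1+u}\right)^{\kappa/h}(1-u^2)^{\rho\kappa}\,du.$$

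The bracket is $-9\varepsilon qz^2$ plus terms of weight at least seven. The right side is holomorphic in $(h,\rho)$, and the substitution $u\mapsto-u$ shows that it is odd in $h$. Its leading term is

$$9h^7\int_{-1}^1u^2(1-u^2)\,du=\tfrac{12}{5}h^7.$$

Division by $h^7$ defines $\mathcal M$. ∎

### 5.2. Primary orbits

**Proposition 5.3 (The zone as a range).** There is a real analytic $1$-periodic function $\varrho=\rho_N+O(\eta^N)$ such that the primary orbits at parameter $\rho$ correspond bijectively to the solutions of $\varrho(t)=\rho$ in $\mathbb R/\mathbb Z$. Simple solutions give transverse orbits. Double solutions give quadratic tangencies unfolded with nonzero speed.

*Proof.* On the real half-lines $\pm t\ge-1/\eta$ we have $-q\ge c\eta^2e^{-5\eta|t|/4}$. By (5.4),

$$x^\pm=\tfrac32q(1+O(\eta)),\qquad \dot x^\pm=-\tfrac32q\,(z+O(\eta^2)).$$

Thus $\psi^-$ and $\psi^+$ parameterize the unstable and stable branches with $x<0$. The function $z(t)$ increases, and $z(t)=\eta^2t/2+O(\eta^4)$ for bounded $t$. Hence there is a fixed $T_0$ such that $\dot x^\pm$ has the sign of $t$ for $|t|\ge T_0$.

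A primary orbit lies on both branches. Its unique sign change forces

$$(x_0,y_0)=\psi^-(t)=\psi^+(t'),\qquad |t|,|t'|\le T_0+2,$$

so $D(t,\rho)=0$. Conversely, a zero of $D$ gives a homoclinic orbit. It is primary because $\dot y^\pm>0$ on bounded intervals and $y^\pm$ has the required signs outside them. Since $\dot x^-<0$ for $t\le-T_0$, the orbit determines $t$ modulo one.

By Lemma 5.2, $D_\rho=(\frac{16}{5}+O(\eta))\eta^3$ for all real $|\rho|\le\rho_*-1$. Also $D(t,\rho_N)=O(\eta^{N+3})$. There is therefore a unique root $\varrho(t)=\rho_N+O(\eta^N)$. Applying $F$ to the intersection point shows that $D(t+1,\varrho(t))=0$, so $\varrho$ is periodic.

Finally, $D$ is the horizontal distance between the separatrices, and it equals $\rho-\varrho(t)$ times a positive analytic function. This gives the last two assertions. ∎

Since $\nu_\rho>0$, the zone is a nonempty compact interval. Its endpoints $\rho_\pm$ in the coordinate $\rho$ do not depend on $N$, and so $\rho_\pm\sim\hat\rho(s)$.

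## 6. Transport from the singularity and the first harmonic

Fix $\rho=\rho_-$ and $t_0\in[0,1]$ with $\varrho(t_0)=\rho_-$. Then $\psi^-(t_0)=\psi^+(t_0+\theta)$ for a real $\theta=O(\eta^N)$. Put

$$w(t)=\psi^+(t+\theta)-\psi^-(t),\qquad S=\frac{\det(w,\dot\psi^-)}{J^-}.$$

The vector $\dot\psi^-$ solves the variational equation exactly, and $w$ solves it up to $O(|w|^2)$. By (5.3),

$$\Delta S=O(|w|^2).\tag{6.1}$$

### 6.1. An exact contour identity

For $t$ with $|\operatorname{Im}t|\le Y-1$, set

$$k(\zeta)=\frac1{2i}\big[\cot\pi(\zeta-t)-\cot\pi(\zeta-t_0)\big].$$

Choose $c\in[0,1]$ at distance at least $1/4$, modulo one, from both $\operatorname{Re}t$ and $t_0$. Let $\tilde t,\tilde t_0$ be the integer translates of $t,t_0$ with real part in $(c,c+1)$. For holomorphic $u$, the residue theorem gives

$$u(\tilde t)-u(\tilde t_0)=\int_{c-iY}^{c+iY}k\,\Delta u+\int_{c-iY}^{c+1-iY}ku-\int_{c+iY}^{c+1+iY}ku.\tag{6.2}$$

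On these paths,

$$|k(\zeta)|\le C\exp\big(-2\pi\operatorname{dist}(\operatorname{Im}\zeta,[0,\operatorname{Im}t])\big).\tag{6.3}$$

Appendix B deduces from (6.2) the preliminary bound

$$|w|\le e^{-5(r-2\ell)}\qquad\text{for }|\operatorname{Re}t|\le4,\ r\ge2\ell.\tag{6.4}$$

Near the origin, $F^{\pm1}$ have Lipschitz constant at most $3$. Propagating (6.4) horizontally and using (6.1), we obtain, for $C_0\ge4\rho_*$,

$$|\Delta S|\le C\eta^{1-C_2}e^{-10r}\qquad\text{for }|\operatorname{Re}t|\le3\rho_*\log(1/\eta),\ r\ge2\ell,\tag{6.5}$$

where $C_2=20C_0+7\rho_*+1$. This exponent does not depend on $N$.

### 6.2. From the contour integral to the width

Let $\delta/4\le s\le\delta$ and $R=M\log(1/\delta)$, where $M$ is a large fixed integer. Put

$$t_*=\frac{i\pi}{h}+2\rho\log\frac h2,\qquad I=e^{\kappa t_*}\int_{-iR}^{1-iR}e^{2\pi i\tau}S(t_*+\tau)\,d\tau,\qquad \Phi=e^{(2\pi i-\kappa)t_*}I.$$

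Then

$$|\Phi|=(h/2)^{-2\rho\kappa}e^{-2\pi^2/h}|I|.\tag{6.6}$$

**Proposition 6.1 (First harmonic).** Put $\mathcal E=\eta^{-C_2}(e^{-3R}+\eta^N)$. Then $I=O(\eta^{-C_2})$ and, for complex $|t|\le2$,

$$h^7\mathcal M\,\varrho(t)=\text{const}-\Phi e^{-2\pi it}-\bar\Phi e^{2\pi it}+O\big(e^{-2\pi^2/h}\mathcal E\big).\tag{6.7}$$

Consequently, the factor $A$ defined by (3.1) satisfies

$$A=B(s,\rho_-)|I|+O(\mathcal E),\qquad B=\frac{4\cdot2^{2\rho\kappa}\,\nu_\rho}{\varepsilon\mathcal M}.\tag{6.8}$$

The function $B$ is holomorphic at $s=0$, and $B(0,\rho)=10/3$.

*Proof.* Apply (6.2) to $S$ with $Y=\pi/\eta-R$, recalling that $S(t_0)=0$ and $1/h-1/\eta=O(\eta)$.

On the vertical side, $|k|\le Ce^{-2\pi^2/\eta+2\pi r}$. Since $10-2\pi>3$, its contribution is $O(e^{-2\pi^2/h}\mathcal E)$ by (6.5). Replacing $\tilde t,\tilde t_0$ by $t,t_0$ costs less than this.

On the top side,

$$k=-e^{2\pi i\zeta}(e^{-2\pi it}-e^{-2\pi it_0})+O(e^{-4\pi Y}).$$

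We move that side by means of

$$\frac{d}{d\zeta}\int_\zeta^{\zeta+1}e^{2\pi it}S(t)\,dt=e^{2\pi i\zeta}\Delta S(\zeta).\tag{6.9}$$

By (6.5), moving its initial point from $c+iY$ to $t_*-iR$ costs $O(e^{-2\pi^2/h}\mathcal E)$. There the integral is $\Phi$. Moving it instead to the level $r=2\ell$ shows that $I=O(\eta^{-C_2})$. The bottom side is treated by complex conjugation. Hence

$$S(t)=\Phi(e^{-2\pi it}-e^{-2\pi it_0})+\bar\Phi(e^{2\pi it}-e^{2\pi it_0})+O\big(e^{-2\pi^2/h}\mathcal E\big).\tag{6.10}$$

For $|t|\le3$, both $w$ and $\dot w$ are $O(\eta^{-C_2}e^{-5\pi/\eta})$. Linearizing the equation for $t'$ at $t+\theta$ gives

$$D(t,\rho_-)=w_1-w_2\frac{\dot x^-}{\dot y^-}+O(e^{-9\pi/\eta})=\frac{SJ^-}{\dot y^-}+O(e^{-9\pi/\eta}).$$

We have $|D_\rho|\asymp\eta^3$ at $\rho_-$, and $D_{\rho\rho}=O(\eta^3)$ on a fixed complex disc about $\rho_-$. So $\varrho$ extends holomorphically to $|t|\le2$, and Lemma 5.2 gives

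$$\varrho(t)-\rho_-=-\frac{S(t)}{h^7\mathcal M}\big(1+O(\eta^N)\big)+O(e^{-8\pi/\eta}).$$

Since $8\pi>2\pi^2$, this and (6.10) prove (6.7).

The harmonic in (6.7) has oscillation $4|\Phi|$. Multiplying $\rho_+-\rho_-$ by $\nu_\rho$ and using (6.6) gives (6.8). Finally, $\nu_\rho/\varepsilon=2$ at $s=0$ by (2.5). ∎

## 7. Finite orbit segments and the complete expansion

We use the following form of Campanato's dyadic argument.

**Lemma 7.1 (Expansion criterion).** Let $H$ be defined for small $s>0$. Suppose that for each integer $p\ge1$ there are polynomials $T_\delta$, of degree bounded independently of $\delta$, with

$$|H-T_\delta|\le C\delta^{p+1/2}\quad\text{on }[\delta/4,\delta].$$

Then $H$ has an asymptotic power series with constant term $\lim_{j\to\infty}T_{2^{-j}}(0)$.

*Proof.* The difference $T_\delta-T_{\delta/2}$ is $O(\delta^{p+1/2})$ on $[\delta/4,\delta/2]$. By scaling, its coefficient of $s^k$ is $O(\delta^{p+1/2-k})$. Sum these bounds along $\delta=2^{-j}$. The coefficients with $k\le p$ converge, with error $O(\delta^{p+1/2-k})$. Those with $k>p$ are themselves $O(\delta^{p+1/2-k})$. Thus $H$ is a fixed polynomial of degree at most $p$, plus $O(s^{p+1/2})$. ∎

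*Proof of Theorem 3.1.* By Proposition 5.3, it remains to expand $A^2$ and to determine the shape of $\varrho$.

**Step 1: a holomorphic approximation.** Put $L=\lfloor\delta^{-1/8}\rfloor$. Consider complex parameters with

$$|s|\le\delta^{1/2},\qquad |\rho-\rho_N(s)|\le L^{-N}.\tag{7.1}$$

Then $|h|L\to0$ as $\delta\to0$. For $|\operatorname{Im}\tau+R|\le3$ and $|\operatorname{Re}\tau|\le L+3$, the equation

$$\tau=\varsigma+2\rho\log\left(\frac{2i}{h}\sinh\frac{h\varsigma}{2}\right)$$

has a unique solution in $|\varsigma-\tau|\le|\tau|/4$, by contraction. The function $Z(\tau)=h\coth(h\varsigma/2)$ solves (4.1) and is $O(1/|\tau|)$. Both formulas are even in $h$, so $Z$ is holomorphic in $s$, including at $s=0$.

For $|\tau+iR|\le2$, define

$$\Psi^\pm(\tau)=F^{\mp L}\Gamma(Z(\tau\pm L)),\qquad \mathcal J(\tau)=e^{\kappa(\tau-L)+\chi(Z(\tau-L))}\det DF^L\big(\Gamma(Z(\tau-L))\big).$$

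By (4.2), Lemma A.1 applies to these finite segments with $d=R$. Their points are $O((R+k)^{-2})$ at $k$ steps from the end. Hence $\Psi^\pm$ and $\mathcal J^{\pm1}$ are holomorphic and bounded on (7.1). Define

$$I_\delta(s)=\int_{-iR}^{1-iR}e^{2\pi i\tau}\,\frac{\det(\Psi^+-\Psi^-,\dot\Psi^-)}{\mathcal J}\,d\tau\ \bigg|_{\rho=\rho_N(s)}.$$

This function is holomorphic on $|s|<\delta^{1/2}$ and is $O(e^{2\pi R})$ there.

**Step 2: comparison with $I$.** Let $s\in[\delta/4,\delta]$ and $\rho=\rho_-$. Substituting $\sigma=i\pi/h+\varsigma$ in (5.1) shows that $Z(\tau)=z(t_*+\tau)$. Here (A.3) ensures that this $\varsigma$ lies in the uniqueness disc when $M$ is large.

Apply (5.2) at each point of the two segments, and (5.3) at $t_*+\tau-L$. This gives

$$\Psi^\pm(\tau)=\psi^\pm(t_*+\tau)+O(L^{C_1-N}),\qquad \mathcal J(\tau)=e^{-\kappa t_*}J^-(t_*+\tau)+O(L^{C_1-N}).$$

By Cauchy estimates on (7.1), replacing $\rho_-$ by $\rho_N(s)$ and $\theta$ by $0$ costs $O(L^N\eta^N)$. Therefore

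$$|I-I_\delta(s)|\le C\delta^{-2\pi M}\big(\delta^{(N-C_1)/8}+\delta^{3N/8}\big).\tag{7.2}$$

At $s=0$ the same comparison holds with $\psi_0^\pm$ in place of $\psi^\pm$. By (B.3), $I_\delta(0)\to\Theta$ when $N$ is large in terms of $M$.

**Step 3: the expansion.** Given $p$, first choose $M$ large, with $3M\ge C_2+p+1$. Then choose $N\ge6M$ so large that (7.2) is $O(\delta^{3M})$. Put

$$H_\delta(s)=B(s,\rho_N(s))^2\,I_\delta(s)\,\overline{I_\delta(\bar s)}.$$

Since $\eta\asymp\delta^{1/2}$, Proposition 6.1 gives $A^2=H_\delta+O(\delta^{p+1})$ on $[\delta/4,\delta]$.

The function $H_\delta$ is holomorphic and $O(\delta^{-4\pi M})$ on $|s|<\delta^{1/2}$. Its Taylor polynomial of a sufficiently large fixed degree therefore approximates it to $O(\delta^{p+1})$ on $|s|\le\delta$. Moreover $H_\delta(0)\to\frac{100}{9}|\Theta|^2$. Lemma 7.1 proves (3.1).

**Step 4: the shape of $\varrho$.** If $\Theta\ne0$, then $|I|\to|\Theta|>0$, and the error in (6.7) is $o(|\Phi|)$. By Cauchy estimates, the same holds for its first two derivatives on $[0,1]$. So $\varrho$ has exactly two critical points per period, a nondegenerate maximum and a nondegenerate minimum. Proposition 5.3 gives the remaining assertions. ∎

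## 8. Consequences for standard families

*Proof of Corollary 3.2.* Since $\rho\sim\hat\rho(s)$, the quantities $h/\sqrt{2s}$ and $\rho\kappa$ have asymptotic power series in $s$. So does $\log A$, because $\Theta\ne0$. By (2.3) and (2.4),

$$\frac1h=\frac{1+\left(\rho_0^2+\rho_0+\frac1{12}-\frac{c_3}{2}\right)s+O(s^2)}{\sqrt{2s}},\qquad \rho\kappa=4\rho_0^2s+O(s^2).$$

Take logarithms in (3.1). The difference $\log h-\frac14\log\mu$ has a power series in $s$, so the coefficient of $\log\mu$ is $-\frac54-\frac12\rho\kappa$. The leading constant is $\frac{10}{3}2^{-5/2}|\Theta|=5|\Theta|/(6\sqrt2)$. This gives (1.1) and (3.2). ∎

*Proof of Corollary 3.3.* We use the following theorem of Gelfreich and Sauzin [15]. The even formal solution $-6\tau^{-2}+\cdots$ of

$$u(\tau+1)-2u(\tau)+u(\tau-1)=-u(\tau)^2$$

has two Borel sums $u^\pm$. As $\operatorname{Im}\tau\to-\infty$, the function $e^{2\pi i\tau}(u^+-u^-)$ has an asymptotic expansion in powers of $1/\tau$ that begins with $c\tau^4$, where $c\ne0$.

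For $f_0=x^2$, uniqueness in Proposition 2.2 gives $x_0^\pm=-u^\pm$. Substitution in (2.6) gives $|\Theta|=84|c|\ne0$. On each complex line through $x^2$ in $\mathcal X$, the function $\Theta$ is thus entire and not identically zero. This proves density and the assertion about the Bogdanov family. Openness follows from continuity.

For the Hénon family at $\rho=0$, the function $g$ does not depend on $y$, and $z\mapsto-z$ conjugates $\varphi$ to its inverse. An even $v$ then has an even residual, so the induction in Proposition 4.1 never changes $\rho$. Hence $\hat\rho=0$ and every $n_k$ vanishes. ∎

The table compares (3.2) with the coefficients fitted numerically in [14]. Here $c_3=0$, and $\gamma$ is in our normalization. The comparison is not used in the proofs.

| Family | Coefficient | Exact value | Decimal value | From [14] |
|---|---|---|---|---|
| Quadratic, $\gamma=-5$ | $m_1$ | $-\frac{1489}{588}\sqrt2\pi^2$ | $-35.34534$ | $-35.34534$ |
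| Quadratic, $\gamma=-5$ | $n_1$ | $-\frac{450}{49}$ | $-9.18367$ | $-9.18367$ |
| Bogdanov, $\gamma=3$ | $m_1/\sqrt2$ | $-\frac{1777}{588}\pi^2$ | $-29.82702$ | $-29.82702$ |
| Hénon | $m_1$ | $-\frac1{12}\sqrt2\pi^2$ | $-1.16314$ | $-1.16314$ |

## 9. Conclusion and outlook

The two multipliers of the saddle determine every exponential and logarithmic factor in the width of the homoclinic zone. When $\Theta\ne0$, what remains is an ordinary asymptotic power series whose leading coefficient depends only on the unperturbed map. In particular, every unfolding (2.1)–(2.2) of a generic Bogdanov–Takens map has horseshoes throughout a zone of known width.

Some hypothesis on $\Theta$ is necessary, since the zone of a family of time-one maps is a curve. We have not decided whether $\Theta\ne0$ for an arbitrary prescribed map. For the quadratic family in the table, this still rests on numerical evidence. The further conjecture of [14], that the series are divergent and Gevrey-1, also remains open.

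## Appendix A. Uniform estimates in complex time

### A.1. Transport of a residual

**Lemma A.1.** Given $K$, there is $C_1$ with the following property. Let $s$ be small and complex, possibly zero, let $|\rho|\le\rho_*$, let $d$ be large, and let $N\ge C_1$. Put

$$d_k=d+k,\qquad p_k=d_k^{-1}e^{-2\eta d_k/5}.$$

Suppose that a finite or infinite sequence $(\xi_k)_{k\ge0}$ satisfies

$$|\xi_k|\le Kp_k^2,\qquad |F(\xi_{k+1})-\xi_k|\le\Lambda' d_k^{-N-5}e^{-3\eta d_k/2},\qquad \Lambda'\le d^{N+1}.$$

Then the points $\xi_i^k=F^{k-i}(\xi_k)$ are defined and satisfy $|\xi_i^k|\le(K+2)p_i^2$. For $i\le j\le k$,

$$|\xi_i^k-\xi_i^j|\le2\Lambda'(d_j/d_i)^{C_1}d_j^{-N-3}e^{-3\eta d_i/2}.\tag{A.1}$$

The same holds with $F^{-1}$ in place of $F$.

*Proof.* Put $\|(x,y)\|_k=\max\{(\eta+p_k)|x|,|y|\}$. Since $1/d_k\le\eta+p_k\le1$, we have $\|\xi\|_k\le|\xi|\le d_k\|\xi\|_k$.

On the ball $B_k=\{|\xi|\le(K+2)p_k^2\}$,

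$$|g_x|\le\eta^2(1+C\eta^2)+Cp_k^2,\qquad |g_y|\le C(\eta^2+p_k^2).$$

Also $(\eta+p_{k-1})/(\eta+p_k)\le1+C/d_k$. Insert these bounds in $DF$ or its inverse. For a suitable $C_1$, the Lipschitz constant of $F^{\pm1}$ from $(B_k,\|\cdot\|_k)$ to $\|\cdot\|_{k-1}$ is at most $\exp(5\eta/4+C_1/d_k)$. The product of these constants from level $k$ to level $i$ is at most

$$e^{5\eta(k-i)/4}(d_k/d_i)^{C_1}.\tag{A.2}$$

As long as the intermediate points lie in their balls,

$$\|\xi_i^{k+1}-\xi_i^k\|_i\le\Lambda'(d_k/d_i)^{C_1}d_k^{-N-5}e^{-3\eta d_i/2}.$$

Summing over $k$ gives (A.1). With $j=i$, it gives $|\xi_i^k-\xi_i|\le2p_i^2$. Induction on $k-i$ therefore keeps all points in their balls. ∎

### A.2. The change of time

Let $r>\ell$ and put $\bar d=r+|\operatorname{Re}t|$. Since $h=\eta(1+O(\eta^2))$, the disc $|\sigma-t|\le\bar d/10$ stays at distance at least $\bar d/3$ from the cuts $\pm(i\pi/h)[1,\infty)$. On this disc,

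$$\left|h\tanh\frac{h\sigma}{2}\right|\le C\left(\eta+\frac1{\bar d}\right),\qquad \left|\log\cosh\frac{h\sigma}{2}\right|\le C\left(\log\frac1\eta+\eta\bar d\right).$$

For large $C_0$, the map $\sigma\mapsto t-2\rho\log\cosh(h\sigma/2)$ is a contraction of the disc. Its fixed point is holomorphic in $(t,\rho)$, and

$$|\sigma-t|\le C\left(\log\frac1\eta+\eta\bar d\right),\qquad \langle z\rangle\le C\left(\eta+\frac1{\bar d}\right),\qquad |q|\le C\bar d^{-2}e^{-4\eta\bar d/5}.\tag{A.3}$$

For the last bound, use $q=-h^2\operatorname{sech}^2(h\sigma/2)$. It follows from the distance to the poles when $\eta\bar d$ is bounded, and from $|\operatorname{Re}(h\sigma)|\ge0.89\,\eta\bar d-\pi$ otherwise. The constants in (A.3) do not depend on $N$, $M$ or $C_0$.

### A.3. Proof of Proposition 5.1

Take $\xi_k=\Gamma(z(t\pm k))$ and $d=d^\pm\le\bar d$. For small $\eta$ we have $|\Gamma|\le2|q|$. Thus the first hypothesis of Lemma A.1 holds with $K$ independent of $N$. The same is true of the finite segments in Section 7, and we fix one $C_1$ for all these applications.

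By (4.2) and (A.3), the residual is at most

$$C\Lambda\,d_k^{-4}(\eta+1/d_k)^{N+1}e^{-8\eta d_k/5}\le C\Lambda\,d_k^{-N-5}e^{-3\eta d_k/2}.$$

In the first case of the proposition, $\Lambda=O(1)$ and $d>\ell/2$. In the second, $\Lambda=O(\eta^{-N})$ and $d>1/(2\eta)$. In both cases $C\Lambda\le d^{N+1}$ for small $\eta$. Lemma A.1 gives locally uniform convergence and (5.2). Invariance follows from the limit formula.

Next put

$$\epsilon^\pm(t)=\log\det DF(\psi^\pm(t))-\kappa-\chi(z(t+1))+\chi(z(t)).$$

By (4.3), (5.2) and (A.3), $\epsilon^\pm=O(\Lambda d^{-N-2})$. The functions

$$J^-=\exp\Big(\kappa t+\chi(z(t))+\sum_{k\ge1}\epsilon^-(t-k)\Big),\qquad J^+=\exp\Big(\kappa t+\chi(z(t))-\sum_{k\ge0}\epsilon^+(t+k)\Big)$$

satisfy (5.3). ∎

## Appendix B. Exponential smallness and the parabolic limit

### B.1. A weighted estimate

**Lemma B.1.** Let $Q=\{|\operatorname{Re}t|\le4,\ r\ge r_0\}$, where either (i) $r=\pi/\eta-|\operatorname{Im}t|$ or (ii) $r=-\operatorname{Im}t$. Let $\psi=(x,y)$ and $\psi+w$ be small holomorphic solutions of the invariance equation near $Q$. Let $J$ solve $J(t+1)=\det DF(\psi(t))J(t)$ holomorphically. Suppose that

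$$|\dot\psi|+|J|+|J|^{-1}\le K,\qquad |\dot y|\ge r^{-4}/K,\qquad |w|\le Kr^{-12}.$$

In case (i), suppose also that $w(t_0)=0$ for some $t_0\in[0,1]$. If $r_0$ is large in terms of $K$, then $|w|\le e^{-5(r-r_0)}$ on $Q$.

*Proof.* For $0<\epsilon<1$, put

$$\omega(r)=\max\{e^{-5(r-r_0)},\epsilon\},\qquad \|u\|_j=\sup r^j|u|/\omega.$$

Suppose that $u(t_0)=0$ in case (i), or that $u\to0$ at infinity in case (ii). We claim that for $2\le j\le12$,

$$\|u\|_{j-1}\le C\Big(\|\Delta u\|_j+\sup_{r\le r_0+1}r^{j-1}|u|\Big).\tag{B.1}$$

It suffices to consider $r(t)\ge r_0+1$. Apply (6.2) with horizontal sides at $r=r_0$. In case (ii), send $t_0$ and the bottom side to $-i\infty$, so that the kernel becomes

$$k(\zeta)=\frac{e^{2\pi i(\zeta-t)}}{e^{2\pi i(\zeta-t)}-1}.\tag{B.2}$$

Between the heights of $t$ and $t_0$ the kernel is bounded, and $\int_r^\infty\omega(r')r'^{-j}\,dr'\le\omega(r)r^{1-j}$. Elsewhere the kernel decays at rate $2\pi$, by (6.3) or (B.2), while $\omega r^{-j}$ grows at rate at most $6$. The same comparison bounds the horizontal sides. The integer translations cost at most $C\|\Delta u\|_j\,\omega r^{-j}$. This proves (B.1).

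Now put $S=\det(w,\dot\psi)/J$ and $\alpha=w_2/\dot y$, so that $w=\alpha\dot\psi+(SJ/\dot y,0)$. Then

$$|S|\le C|w|,\qquad |\alpha|\le Cr^4|w|,\qquad |w|\le C(|\alpha|+r^4|S|).$$

The equation $w(t+1)=DF(\psi)w+O(|w|^2)$ gives

$$|\Delta S|\le C|w|^2,\qquad |\Delta\alpha|\le C(r^8|S|+r^4|w|^2).$$

Let $X=\|w\|_0$, which is finite. Then $\|\Delta S\|_{12}\le CX$, so $\|S\|_{11}\le C(X+1)$ by (B.1). It follows that $\|\Delta\alpha\|_3\le C(X+1)$, and so $\|\alpha\|_2\le C(X+1)$. Therefore

$$X\le Cr_0^{-2}(X+1).$$

For large $r_0$ this gives $X\le1$. Let $\epsilon\to0$. ∎

### B.2. Proof of (6.4)

We check the hypotheses of Lemma B.1 with $r_0=2\ell$. By (5.2) and $\theta=O(\eta^N)$, we have $w=O(r^{-N-3})$, and $N\ge9$. The bounds on $\dot\psi^-$ and $J^-$ follow from Proposition 5.1. Moreover,

$$\dot y^-=\tfrac34q(3z^2-\varepsilon)+O(r^{-5}).$$

At $\sigma=i\operatorname{Im}t$ the value $z$ is purely imaginary, so $|3z^2-\varepsilon|\ge|q|\ge3r^{-2}$. The $\sigma$-derivative of $q(3z^2-\varepsilon)$ is $O(r^{-5})$ nearby. By (A.3), the actual value of $\sigma$ differs from $i\operatorname{Im}t$ by at most $Cr/C_0$. For $C_0$ large, independently of $N$, we obtain $|\dot y^-|\ge r^{-4}$. ∎

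### B.3. Proof of Proposition 2.2

At $s=0$ and $\rho=\rho_0$, the function $Z=2/\varsigma$ solves (4.1). The induction in Proposition 4.1 gives the formal solution and its uniqueness.

Repeat Section A.3 with $\eta=0$, $\Lambda=1$ and $r=-\operatorname{Im}\tau$. This gives $\psi_0^\pm$ and $J_0^\pm=1+O(1/d)$, satisfying (5.2) and (5.3). By (A.2), two such solutions coincide if their difference is $O(d^{-C_1-1})$ along the horizontal rays. Hence $\psi_0^\pm$ are unique and do not depend on $N$.

Since $\dot y_0^-\sim36\tau^{-4}$, Lemma B.1(ii) applies to $w_0=\psi_0^+-\psi_0^-$. For $S_0=\det(w_0,\dot\psi_0^-)/J_0^-$ it gives $S_0=O(e^{-5r})$ and $\Delta S_0=O(e^{-10r})$. By (6.9), there is a constant $\Theta$ such that

$$\int_\tau^{\tau+1}e^{2\pi i\zeta}S_0(\zeta)\,d\zeta=\Theta+O(e^{-3r}),\qquad 0\le\operatorname{Re}\tau\le1.\tag{B.3}$$

Now use the contour identity with kernel (B.2) and top side at depth $r(\tau)/2$. On the contour, $|k|\le C|e^{2\pi i(\zeta-\tau)}|$. Expanding $k$ on the top side gives

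$$e^{2\pi i\tau}S_0(\tau)=\Theta+O(e^{-3r/2}),$$

which proves (2.6).

This argument does not use reality of $f_0$. Its constants are uniform on bounded subsets of $\mathcal X$, and all finite approximations are holomorphic in $f_0$. Hence $\Theta$ is holomorphic. ∎

## Appendix C. Localization of primary orbits

We show that $\nu=O(s)$ whenever a primary orbit exists. In coordinates centred at the saddle, write

$$g=\Pi'(x)+y\big(b+O(|x|+|y|)\big),\qquad \Pi(x)=\tfrac12ax^2+\tfrac13x^3\big(1+O(s+|x|)\big).$$

A primary orbit descends from $0$ to $x_0=-X$ and returns monotonically. In particular $|y_n|\le X$. It satisfies

$$y_{n+1}^2-y_n^2=g(x_n,y_n)(y_n+y_{n+1}).\tag{C.1}$$

Sum (C.1) over $\mathbb Z$. By the trapezoidal rule, the terms containing $\Pi'$ contribute $O(\sum|y_n|^3)$. Only the product $y_0y_1$ can be negative, so

$$\sum y_n(y_n+y_{n+1})\ge\tfrac12\sum y_n^2.$$

Hence $|b|\le CX$.

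Suppose that $X\ge3a$. Then $|g|\le CX^2$ along the orbit, and partial sums of (C.1) give $y_n^2\le CX^3$ for $n\le0$. Summing over $n<0$ and comparing the Riemann sums with the integral gives

$$y_0^2=2\Pi(-X)+O(X^{7/2})\le-\tfrac13X^3+O(X^{7/2}).$$

This is impossible when $U$ is small. Thus $X<3a=O(s)$, so $b=O(s)$ and $\nu=O(s)$. ∎
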